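\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Intersecting arithmetically Cohen--Macaulay curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest number of common points of two distinct
nondegenerate integral arithmetically Cohen--Macaulay curves of degrees $d,d'$
in $\PP^r$, for all $r\ge 3$, all degrees, and in every characteristic. It
equals the number of pairs of integers $0\le i<d$, $0\le j<d'$ whose sum is
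divisible by $r-1$. The question had previously been studied for $r=3$ and
$r=4$. We also find the exact maximum when only one of the curves is
arithmetically Cohen--Macaulay. In characteristic zero, we locate the extremal
pairs and decide when they can be chosen smooth. This is possible in all
degrees if and only if $r\le 5$. The main tool is a linear version of Kneser's
addition theorem.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $K$, of arbitrary characteristic
unless otherwise stated. A \textit{curve} is a reduced closed subscheme of
$\PP^r$ of pure dimension one. It is \textit{arithmetically Cohen--Macaulay},
or ACM, if its homogeneous coordinate ring is Cohen--Macaulay.

Two distinct integral plane curves of degrees $d,d'$ meet in at most $dd'$
points. In a space of higher dimension, two curves will usually not meet at
all. How often can they meet, and which pairs are extremal? In $\PP^3$, the
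following bound is due to Diaz \cite{Diaz} and Giuffrida \cite{Giu}.

\begin{theorem}\label{th:DG}
Two distinct nondegenerate integral curves of degrees $d,d'$ in $\PP^3$ meet
in at most $(d-1)(d'-1)+1$ points.
\end{theorem}

Equality holds for suitable rational curves on a quadric, which in high degree
are far from ACM. Hartshorne and Mir\'o-Roig \cite{HMR} asked for the maximum
when further invariants of the curves are fixed. They obtained bounds, often
optimal, for ACM curves in $\PP^3$ of given degrees and initial degrees. They
also raised several related questions. Is the maximum attained by smooth
curves? Does an extremal pair lie on a surface of least possible degree? Is
its union ACM?

Less is known beyond $\PP^3$. Chiantini, Farnik, Favacchio, Harbourne,
Migliore, Szemberg and Szpond \cite{P4} recently proposed a bound for
arbitrary curves in $\PP^4$, of size about $dd'/2$, and proved it in several
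cases, among them the case where one of the curves is ACM. As far as we know,
the maximum for ACM curves has not been determined for any $r\ge4$.

\medskip

Our approach rests on an addition theorem. Kneser's lower bound for sumsets
has a counterpart for products of subspaces, found by Hou, Leung and Xiang
\cite{HLX} in field extensions and by Mirandola and Z\'emor \cite{MZ} in the
algebra $K^N$. Dao and Suresh-Babu \cite{DS} applied the latter to Hilbert
functions of finite sets. We apply it to a general hyperplane section of the
union of the two curves, which is also the object studied in \cite{HMR, P4}.
It takes the place of the uniform position principle, which may fail for
reducible curves and in positive characteristic \cite{Rath}.

In this way we solve the problem for ACM curves of given degrees in every
dimension. The answer is given in Section~\ref{defs}, in Theorem~\ref{th:two}
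for two ACM curves and in Theorem~\ref{th:one} for a single one.
Section~\ref{dims} bounds the intersection by the Hilbert function of a
hyperplane section, and turns this bound into a count of cells in a rectangle.
The growth of that Hilbert function is estimated in Section~\ref{kneser}.
Section~\ref{proofs} contains the proofs of both theorems, the examples
attaining the bounds, and a refinement. The three related questions above are
answered in the final section, in characteristic zero.

\section{Definitions and main results}\label{defs}

We fix $r\ge3$ and set
\begin{equation*}
n=r-1 .
\end{equation*}
A nondegenerate integral curve in $\PP^r$ has degree at least $n+1$. If two
curves $C,C'$ have no common component, we write $\deg(C\cap C')$ for the
length of their scheme-theoretic intersection. It is at least the number of
their common points.

\begin{definition}
A curve in $\PP^r$ is totally nondegenerate if none of its irreducible
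components lies in a hyperplane.
\end{definition}

\begin{definition}
For positive integers $d,d'$, a cell is a pair of integers $(i,j)$ with
$0\le i<d$ and $0\le j<d'$. We denote by $M_n(d,d')$ the number of cells such
that $n$ divides $i+j$.
\end{definition}

The letters $\rho,\rho'$ will always stand for the integers determined by
\begin{equation*}
\rho\equiv d,\quad \rho'\equiv d' \pmod n,\qquad 1\le\rho,\rho'\le n .
\end{equation*}
As we shall see in Lemma~\ref{lem:cells}, we have
\begin{equation}\label{eq:M}
M_n(d,d')=\frac{dd'-\rho\rho'}{n}+\max\{1,\ \rho+\rho'-n\}.
\end{equation}

\begin{theorem}\label{th:two}
Let $C,C'\subset\PP^r$ be totally nondegenerate ACM curves of degrees $d,d'$,
with no common component. Then
\begin{equation*}
\deg(C\cap C')\le M_n(d,d').
\end{equation*}
For all $d,d'\ge r$, there are nondegenerate integral ACM curves of degrees
$d,d'$ with exactly $M_n(d,d')$ distinct common points.
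\end{theorem}

For $r=3$ the maximum is $\lceil dd'/2\rceil$; this case belongs to the
setting of \cite{HMR}. For $r=4$ the maximum differs from $dd'/3$ by less than
one. Cutting by general hyperplanes for the bound, and taking cones for the
examples, we get at once a statement in all dimensions.

\begin{corollary}
Let $X,X'$ be distinct nondegenerate integral ACM varieties in $\PP^{m+n}$, of
dimension $m\ge1$ and degrees $d,d'$. The $(m-1)$-dimensional part of the
scheme $X\cap X'$ has degree at most $M_n(d,d')$, and this bound is attained
for all $d,d'>n$.
\end{corollary}

The leading term $dd'/n$ persists if one of the two curves is arbitrary, but
the exact value changes.

\begin{theorem}\label{th:one}
Let $C,C'\subset\PP^r$ be distinct nondegenerate integral curves of degrees
$d,d'$, and assume that $C'$ is ACM. Then
\begin{equation*}
\deg(C\cap C')\le d'+(d-n)\left\lceil \frac{d'}{n}\right\rceil .
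\end{equation*}
For all $d,d'\ge r$, this bound is attained by smooth curves meeting in that
many distinct points.
\end{theorem}

The bound of Theorem~\ref{th:two}, on the other hand, cannot always be
attained by smooth curves. See Theorem~\ref{th:smooth}.

\section{Dimension estimates in a hyperplane}\label{dims}

Let $S$ be the homogeneous coordinate ring of $\PP^r$, and let $C,C'$ be
totally nondegenerate curves of degrees $d,d'$ with no common component. Let
$H$ be a general hyperplane, with equation $z=0$, and put $\bar S=S/zS$. The
sections
\begin{equation*}
\Gamma=C\cap H,\qquad \Gamma'=C'\cap H
\end{equation*}
are disjoint reduced sets of $d$ and $d'$ points of $H\cong\PP^n$. We denote by
$I_\Gamma,I_{\Gamma'}$ their ideals in $\bar S$, and by $h_\Gamma$,
$h_{\Gamma'}$ and $h$ the Hilbert functions of $\Gamma$, $\Gamma'$ and
$\Gamma\cup\Gamma'$. Set
\begin{equation}\label{eq:a}
a_k=\dim\bigl(\bar S/(I_\Gamma+I_{\Gamma'})\bigr)_k
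=h_\Gamma(k)+h_{\Gamma'}(k)-h(k).
\end{equation}
The indices $k\ge0$ with $a_k>0$ form a finite interval starting at $0$.

\subsection{Reduction to finite sets}

The image $\bar I_C$ of the ideal of $C$ in $\bar S$ has saturation
$I_\Gamma$. Hence the number
\begin{equation*}
\delta(C)=\dim I_\Gamma/\bar I_C
\end{equation*}
is finite. If $C$ is ACM, then $\bar S/\bar I_C$ has positive depth, so that
$\delta(C)=0$. In that case, every form on $H$ vanishing on $\Gamma$ lifts to a
form vanishing on $C$.

\begin{proposition}\label{prop:length}
We have
\begin{equation*}
\deg(C\cap C')\le\sum_{k\ge0}a_k+\delta(C)+\delta(C').
\end{equation*}
If $C,C'$ are ACM and equality holds, then $C\cup C'$ is ACM.
\end{proposition}

\begin{proof}
Let $A=S/(I_C+I_{C'})$. For large $k$, the dimension of $A_k$ is
$\deg(C\cap C')$. For every $k$ we have
\begin{equation*}
\dim A_k-\dim A_{k-1}\le\dim(A/zA)_k,
\end{equation*}
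with equality exactly when multiplication by $z$ is injective on $A_{k-1}$.
Summing over $k$, we find
\begin{equation*}
\deg(C\cap C')\le\dim\bar S/(\bar I_C+\bar I_{C'})
\le\dim\bar S/(I_\Gamma+I_{\Gamma'})+\delta(C)+\delta(C').
\end{equation*}
If equality holds, then $z$ is not a zero divisor on $A$. If moreover $C,C'$
are ACM, the exact sequence
\begin{equation*}
0\to S/(I_C\cap I_{C'})\to S/I_C\oplus S/I_{C'}\to A\to0
\end{equation*}
shows that $S/(I_C\cap I_{C'})$ has depth $2$.
\end{proof}

\subsection{Counting cells}

For a set $Y$ of nonnegative integers, let $c(Y)$ be the number of cells
$(i,j)$ with $i+j\in Y$. We are interested in the set
\begin{equation}\label{eq:Y}
Y(C,C')=\{h(k)-1\mid a_k>0\}.
\end{equation}

\begin{lemma}\label{lem:sum}
We have $\sum_k a_k\le c(Y(C,C'))$.
\end{lemma}

\begin{proof}
Since $h_\Gamma(k)\le\min\{d,h(k)\}$ and $h_{\Gamma'}(k)\le\min\{d',h(k)\}$,
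formula (\ref{eq:a}) gives
\begin{equation}\label{eq:min}
a_k\le\min\{h(k),\ d,\ d',\ d+d'-h(k)\}.
\end{equation}
The right-hand side is the number of cells with $i+j=h(k)-1$. The function $h$
increases strictly until it reaches $d+d'$, so distinct indices $k$ with
$a_k>0$ give distinct elements of $Y(C,C')$.
\end{proof}

\medskip

Call a set of integers \textit{$n$-separated} if any two of its elements
differ by at least $n$.

\begin{lemma}\label{lem:cells}
Formula (\ref{eq:M}) holds. If $Y$ is an $n$-separated set of nonnegative
integers containing $0$, then
\begin{equation*}
c(Y)\le M_n(d,d').
\end{equation*}
If equality holds, if $d,d'>n$ and if $n\in Y$, then $2n\in Y$.
\end{lemma}

\begin{proof}
Call \textit{corner} the set of cells with $i<\rho$ and $j<\rho'$. We cut the
other cells into $(dd'-\rho\rho')/n$ \textit{strips} of $n$ consecutive cells.
First, for each $j$, we cut the interval $\rho\le i<d$ into intervals of
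length $n$. Then, for each $i<\rho$, we do the same with $\rho'\le j<d'$.
Along a strip, the sum $i+j$ runs through $n$ consecutive integers. So it is a
multiple of $n$ exactly once, and it belongs to $Y$ at most once.

In the corner we have $i+j\le 2n-2$. One cell there has sum $0$, and for
$y\ge n$, exactly $\max\{0,\rho+\rho'-1-y\}$ cells have sum $y$. Taking $y=n$
gives (\ref{eq:M}). The set $Y$ has at most one element $y$ with
$0<y\le2n-2$, and then $y\ge n$. The inequality follows.

In case of equality, every strip has a cell with sum in $Y$. If $d,d'>n$, the
cells with $j=n+1-\rho$ and $\rho\le i<\rho+n$ form one of the strips. Its sums
are $n+1,\dots,2n$. If $n\in Y$, only the last of these can lie in $Y$.
\end{proof}

\section{A linear addition theorem}\label{kneser}

To combine Lemmas~\ref{lem:sum} and \ref{lem:cells}, we must show that
$Y(C,C')$ is $n$-separated.

Let $\Delta$ be a finite set, and let $K^\Delta$ be the algebra of functions
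on $\Delta$. For subspaces $U,V$ of $K^\Delta$, we write $UV$ for the span of
the products $uv$ with $u\in U$, $v\in V$, and we set
\begin{equation*}
\St(U)=\{f\in K^\Delta\mid fU\subset U\}.
\end{equation*}
The next result is \cite[Theorem 3.3]{MZ}.

\begin{theorem}\label{th:kneser}
For nonzero subspaces $U,V$ of $K^\Delta$, we have
\begin{equation*}
\dim UV\ge\dim U+\dim V-\dim\St(UV).
\end{equation*}
\end{theorem}

Now take $\Delta=\Gamma\cup\Gamma'$. Choose homogeneous coordinates for its
points, and let $V_k\subset K^\Delta$ be the space of values of the forms of
degree $k$. Then $\dim V_k=h(k)$ and $V_kV_l=V_{k+l}$. The subalgebra
$\St(V_k)$ does not depend on the chosen coordinates. Like every unital
subalgebra of $K^\Delta$, it consists of the functions that are constant on
the parts of some partition of $\Delta$. We call these parts the
\textit{$k$-blocks}; they are also used in \cite{DS}. The space $V_k$ is the
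direct sum of its restrictions to the $k$-blocks, and each of these
restrictions is stabilized by the constants only.

\begin{lemma}\label{lem:blocks}
A $k$-block with at least two points is the section by $H$ of a union of
irreducible components of $C\cup C'$. In particular, it spans $H$.
\end{lemma}

\begin{proof}
For $k\ge d+d'-1$ we have $V_k=K^\Delta$, and all blocks are single points. So
only finitely many $k$ are concerned, and we may fix one of them.

Let $X_1,X_2$ be irreducible components of $C\cup C'$, possibly equal. Consider
the triples $(x_1,x_2,H)$, where $x_1\in X_1$ and $x_2\in X_2$ are distinct
points, and $H$ is a hyperplane through both which meets $C\cup C'$ in $d+d'$
distinct points. They form an open subset of a $\PP^{r-2}$-bundle over an
irreducible surface, hence an irreducible variety of dimension $r$. The triples
for which $x_1,x_2$ lie in the same $k$-block form a constructible subset.
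Either this subset or its complement has dimension less than $r$, and so
contains no triple with $H$ general.

Thus, for general $H$, either all pairs of distinct points in
$(X_1\cap H)\times(X_2\cap H)$ lie in a common block, or none does. This proves
the first assertion. For the second, note that $H^1(\mathcal I_{X_1})=0$, since
$X_1$ is integral. A linear form on $H$ vanishing on $X_1\cap H$ therefore
lifts to one vanishing on $X_1$, and must be zero.
\end{proof}

\begin{corollary}\label{cor:growth}
For every $k\ge0$, we have
\begin{equation}\label{eq:growth}
h(k+1)\ge\min\{d+d',\ h(k)+n\}.
\end{equation}
The set $Y(C,C')$ is $n$-separated, and contains $0$ and $n$.
\end{corollary}

\begin{proof}
If all $(k+1)$-blocks are single points, then $h(k+1)=d+d'$. Otherwise, let
$h_B$ denote the Hilbert function of a $(k+1)$-block $B$.
Theorem~\ref{th:kneser}, applied in $K^B$, gives
\begin{equation*}
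h_B(k+1)\ge h_B(k)+h_B(1)-1 .
\end{equation*}
By Lemma~\ref{lem:blocks}, we have $h_B(1)=n+1$ for at least one block. Hence
\begin{equation*}
h(k+1)=\sum_B h_B(k+1)\ge\sum_B h_B(k)+n\ge h(k)+n .
\end{equation*}
If $a_{k+1}>0$, then $h(k+1)<d+d'$ by (\ref{eq:min}), so $Y(C,C')$ is
$n$-separated. Finally, both $\Gamma$ and $\Gamma'$ span $H$, whence
$a_0=h(0)=1$ and $a_1=h(1)=n+1$.
\end{proof}

\begin{remark}\label{rem:single}
The same argument gives $h_\Gamma(k+1)\ge\min\{d,h_\Gamma(k)+n\}$ for the
single curve $C$. For integral curves in characteristic zero, this is a
classical step of Castelnuovo's method \cite[Chapter III]{ACGH}.
\end{remark}

\section{Proofs of the main results}\label{proofs}

The extremal examples will be drawn on surfaces of degree $n$ in $\PP^r$. We
use the standard facts on ruled surfaces in \cite[V.2]{Har}.

Let $\Sigma\subset\PP^r$ be a smooth rational normal surface scroll, with
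hyperplane class $L$ and ruling $F$. Then $L^2=n$, $L\cdot F=1$, $F^2=0$, and
the canonical class is $-2L+(n-2)F$. Curves of classes $aL+bF$ and $a'L+b'F$
have degrees $d=an+b$ and $d'=a'n+b'$, and their intersection number is
\begin{equation}\label{eq:scroll}
\frac{dd'-bb'}{n}.
\end{equation}
An integral curve of degree greater than $n$ on $\Sigma$ is nondegenerate.

\begin{lemma}\label{lem:acm}
A curve $C\subset\Sigma$ of class $aL+bF$ is ACM if and only if
$1-n\le b\le1$.
\end{lemma}

\begin{proof}
As $\Sigma$ is ACM, we have
$H^1(\mathcal I_C(k))\cong H^1(\OO_\Sigma((k-a)L-bF))$ for all $k$. For
$k\ge a$, this is a sum of groups $H^1(\OO_{\PP^1}(e-b))$ with $e\ge0$, and
$e=0$ occurs for $k=a$. These groups all vanish if and only if $b\le1$. For
$k=a-1$ the group is zero. For $k\le a-2$ it is dual to
$H^1(\OO_\Sigma((a-2-k)L+(b+n-2)F))$, and these groups all vanish if and only
if $b+n-2\ge-1$.
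\end{proof}

\medskip

For the examples, we take the scroll whose minimal section has degree
$\lfloor n/2\rfloor$. On it, a class $aL+bF$ with $a\ge1$ is very ample as soon
as $a\lfloor n/2\rfloor+b>0$. For $d>n$, consider the class of degree $d$
\begin{equation*}
D_d=\lceil d/n\rceil L+(\rho-n)F .
\end{equation*}
It is very ample, unless $n$ is odd and $d=n+1$. In that case $\Sigma$ is the
plane blown up at a point, and $D_d$ is the class of the conics. So the general
member of $|D_d|$ is always a smooth integral curve, and it is ACM by
Lemma~\ref{lem:acm}.

\subsection{Proof of Theorem~\protect\ref{th:two}}\label{pf:two}

\begin{proof}
As $\delta(C)=\delta(C')=0$, Proposition~\ref{prop:length},
Lemmas~\ref{lem:sum} and \ref{lem:cells}, and Corollary~\ref{cor:growth} give
\begin{equation}\label{eq:chain}
\deg(C\cap C')\le\sum_k a_k\le c(Y(C,C'))\le M_n(d,d').
\end{equation}
It remains to construct the examples. Recall that a general member of a very
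ample class meets a given smooth curve transversally.

\smallskip

Suppose first that $\rho+\rho'>n$. One of $\rho,\rho'$ exceeds $1$, so one of
$D_d,D_{d'}$ is very ample. By (\ref{eq:scroll}), general members of these two
classes meet in
\begin{equation}\label{eq:DD}
\frac{dd'-(n-\rho)(n-\rho')}{n}=\frac{dd'-\rho\rho'}{n}+\rho+\rho'-n
\end{equation}
distinct points. This is $M_n(d,d')$.

Suppose next that $\rho=1$, the case $\rho'=1$ being symmetric. Take $C$
general in the very ample class $\frac{d-1}{n}L+F$, and $C'$ general in
$|D_{d'}|$. Both curves are smooth, integral and ACM, and they meet in
$(dd'+n-\rho')/n=M_n(d,d')$ points.

Suppose finally that $\rho+\rho'\le n$. We replace the scroll by the cone
$\Sigma_0\subset\PP^r$ over a rational normal curve of degree $n$. Its minimal
resolution is a ruled surface, with an exceptional section $E$ and with classes
$L,F$ satisfying the same relations as above. Write $d=an+\rho$ and
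$d'=a'n+\rho'$, so that $a,a'\ge1$. The classes $aL+\rho F$ and $a'L+\rho'F$
are very ample. General members are integral, they both meet $E$, and they meet
each other in $(dd'-\rho\rho')/n$ distinct points, none of them on $E$. Their
images $C,C'\subset\Sigma_0$ are nondegenerate of degrees $d,d'$, and they also
share the vertex. So they have $M_n(d,d')$ common points.

To see that $C$ is ACM, let $T=K[u,v,w]$ with weights $1,1,n$. The coordinate
ring of $\Sigma_0$ is the Veronese subring $T^{(n)}$, and that of $C$ is
$(T/fT)^{(n)}$ for an irreducible form $f$ of weighted degree $d$. The ring
$T/fT$ is Cohen--Macaulay. It is a finite module over $(T/fT)^{(n)}$, and
contains it as a direct summand. Hence $(T/fT)^{(n)}$ is Cohen--Macaulay. The
same applies to $C'$.
\end{proof}

\begin{remark}
The upper bound extends to all totally nondegenerate curves, in the form
\begin{equation*}
\deg(C\cap C')\le M_n(d,d')+\delta(C)+\delta(C').
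\end{equation*}
The Hilbert polynomial of $C$ shows that
$\delta(C)=\sum_{k\ge1}(d-h_\Gamma(k))-p_a(C)$. By Remark~\ref{rem:single}, it
follows that $\delta(C)\le\pi(d)-p_a(C)$, where
$\pi(d)=\sum_{k\ge1}\max\{0,d-1-kn\}$ is Castelnuovo's number. This gives a
bound in terms of the degrees and arithmetic genera alone.
\end{remark}

\subsection{Proof of Theorem~\protect\ref{th:one}}

\begin{proof}
Set $t=\lceil d'/n\rceil$ and $m=tn-d'$, so that $0\le m<n$. Then
$tn+1\le d+d'$, and (\ref{eq:growth}) yields $h(t)\ge tn+1$. The forms of
degree $t$ on $H$ that vanish on $\Gamma'$ therefore restrict on $\Gamma$ to a
space of dimension
\begin{equation*}
h(t)-h_{\Gamma'}(t)\ge m+1 .
\end{equation*}
Since $C'$ is ACM, they lift to forms vanishing on $C'$. Thus $(I_{C'})_t$
restricts on $C$ to a space of dimension at least $m+1$.

Choose $m$ distinct points of $C$ outside $C'$. There is a hypersurface of
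degree $t$ which contains $C'$ and these $m$ points, but not $C$. As $C$ is
integral, this hypersurface meets it in a scheme of length $td$. Hence
\begin{equation*}
\deg(C\cap C')\le td-m=d'+(d-n)t .
\end{equation*}

For equality, take $C'$ general in $|D_{d'}|$, and $C$ general in the very
ample class $L+(d-n)F$. These smooth curves meet transversally in $d'+(d-n)t$
points.
\end{proof}

\subsection{A refinement}

So far, Theorem~\ref{th:kneser} has only been applied with one factor of
degree one. Factors of higher degree give better bounds for curves with few
equations of low degree.

\begin{theorem}\label{th:refined}
Let $C,C'\subset\PP^r$ be distinct nondegenerate integral ACM curves of degrees
$d,d'$. Let $s,e$ be positive integers such that $h(s)>e$. Then
\begin{equation*}
\deg(C\cap C')\le s\left(\frac{dd'}{e}+\frac e4\right).
\end{equation*}
In particular, if $C$ lies on no hypersurface of degree $s$, this holds with
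$e=\binom{n+s}{s}-1$.
\end{theorem}

\begin{proof}
Suppose that $a_{k+s}>0$. Then $V_{k+s}$ is not the direct sum of its
restrictions to $\Gamma$ and $\Gamma'$, so some $(k+s)$-block meets both sets.
By Lemma~\ref{lem:blocks}, this block is the whole of $\Gamma\cup\Gamma'$.
Theorem~\ref{th:kneser} now gives
\begin{equation*}
h(k+s)\ge h(k)+h(s)-1\ge h(k)+e .
\end{equation*}
Therefore any $e$ consecutive integers include at most $s$ elements of
$Y(C,C')$.

Partition the cells as in the proof of Lemma~\ref{lem:cells}, with $e$ in place
of $n$. Let $\sigma\le\sigma'\le e$ be the side lengths of the corner. Each
strip contributes at most $s$ to $c(Y(C,C'))$, and so does each of the $\sigma$
lines of length $\sigma'$ in the corner. Hence
\begin{equation*}
c(Y(C,C'))\le s\,\frac{dd'-\sigma\sigma'}{e}+s\sigma
\le s\left(\frac{dd'}{e}+\sigma-\frac{\sigma^2}{e}\right)
\le s\left(\frac{dd'}{e}+\frac e4\right),
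\end{equation*}
and we conclude by the first two inequalities in (\ref{eq:chain}). If $C$ lies
on no hypersurface of degree $s$, then neither does $\Gamma$ in $H$, because
$C$ is ACM. So $h(s)=\binom{n+s}{s}$.
\end{proof}

\section{Extremal pairs and smooth curves}\label{extremal}

In this section $K$ has characteristic zero, and $C,C'$ are distinct
nondegenerate integral ACM curves. We need two classical results.

The first is Castelnuovo's lemma \cite[Chapter III, \S2]{ACGH}. If at least
$2n+3$ points of $\PP^n$, any $n+1$ of which are independent, impose only
$2n+1$ conditions on quadrics, then they lie on a rational normal curve.

The second is del Pezzo's classification \cite{EH}. A nondegenerate integral
surface of degree $n$ in $\PP^{n+1}$ is a smooth rational normal scroll, a cone
over a rational normal curve, or the Veronese surface in $\PP^5$.

The monodromy argument in the next lemma is the one behind the notion of
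biuniform position in \cite{HMR}.

\begin{lemma}\label{lem:rnc}
If $d+d'\ge2n+3$ and $h(2)=2n+1$, then $\Gamma\cup\Gamma'$ lies on a rational
normal curve of $H$.
\end{lemma}

\begin{proof}
The monodromy group of $\Gamma\cup\Gamma'$ is a subgroup of
$S_d\times S_{d'}$, and it maps onto each factor \cite[Chapter III,
\S1]{ACGH}. By reflexivity, the dual varieties of $C$ and $C'$ are distinct
irreducible hypersurfaces, neither of which is a hyperplane. So a general
tangent hyperplane of $C$ is simply tangent at one point, and meets $C\cup C'$
transversally elsewhere. Its local monodromy is a transposition of $\Gamma$
fixing $\Gamma'$ pointwise, and the conjugates of this element generate
$S_d\times\{1\}$. The group is therefore the full product.

Let $0\le a\le r$. Then $a$ general points of $C$ and $r-a$ general points of
$C'$ are independent. They span a general hyperplane, since a hyperplane
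contains only finitely many such $r$-tuples. By monodromy, any $a$ points of
$\Gamma$ and $r-a$ points of $\Gamma'$ are independent, and Castelnuovo's lemma
applies.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $X\subset\PP^r$ be an ACM curve of degree at least $2n+1$, whose general
hyperplane section lies on a rational normal curve $E\subset H$. Then $X$ lies
on a nondegenerate integral surface $\Sigma$ of degree $n$, independent of $H$,
with $\Sigma\cap H=E$.
\end{lemma}

\begin{proof}
By B\'ezout's theorem, the quadrics of $H$ through $X\cap H$ are those through
$E$. They cut out $E$, and they lift to quadrics through $X$. So the common
zero set $Z$ of the quadrics through $X$ satisfies $Z\cap H=E$. As $H$ is
general, $Z$ has a single component of positive dimension, and this is a
nondegenerate surface of degree $n$. It contains $X$.
\end{proof}

\begin{theorem}\label{th:extremal}
If $\deg(C\cap C')=M_n(d,d')$, then $C\cup C'$ is ACM. If moreover
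$(d,d')\ne(r,r)$, then $C\cup C'$ lies on a surface of minimal degree $n$.
\end{theorem}

\begin{proof}
All the inequalities in (\ref{eq:chain}) are equalities. So $C\cup C'$ is ACM
by Proposition~\ref{prop:length}, and $2n\in Y(C,C')$ by
Lemma~\ref{lem:cells}. The three smallest elements of $Y(C,C')$ are then
$0,n,2n$, which means that $h(2)=2n+1$. If $(d,d')\ne(r,r)$, then
$d+d'\ge2n+3$, and Lemmas~\ref{lem:rnc} and \ref{lem:lift} apply to $C\cup C'$.
\end{proof}

\begin{theorem}\label{th:smooth}
Let $d,d'\ge r$. There are smooth nondegenerate integral ACM curves of degrees
$d,d'$ with $\deg(C\cap C')=M_n(d,d')$ if and only if one of the following
conditions holds.
\begin{enumerate}
\item[(1)] $\rho+\rho'>n$.
\item[(2)] $\rho=1$ or $\rho'=1$.
\item[(3)] $r=5$ and $\rho=\rho'=2$.
\end{enumerate}
In particular, such curves exist in all degrees if and only if $r\le5$. If none
of these conditions holds, if $d,d'\ge2n+1$ and if $dd'\ge n(2n+1)^2$, then the
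maximum for smooth curves is
\begin{equation*}
M_n(d,d')-(n+1-\rho-\rho').
\end{equation*}
\end{theorem}

\begin{proof}
In cases (1) and (2), the examples of Section~\ref{pf:two} are smooth. In case
(3), take general plane curves of degrees $d/2$ and $d'/2$. Their images on the
Veronese surface are smooth, nondegenerate and ACM, and they meet in
$dd'/4=M_4(d,d')$ points.

Assume now that none of the conditions holds. Then $2\le\rho,\rho'\le n-2$ and
$n\ge5$; conversely, this situation occurs for every $n\ge5$, with
$\rho=\rho'=2$. Denote by $M'$ the number in (\ref{eq:DD}), so that
\begin{equation*}
M'=M_n(d,d')-(n+1-\rho-\rho')<M_n(d,d').
\end{equation*}
General members of $|D_d|$ and $|D_{d'}|$ are smooth, and meet in $M'$ points.

Suppose that $C,C'$ are smooth and lie on a common surface $\Sigma$ of degree
$n$. It is not the Veronese surface, since $n\ge5$. Nor is it a cone. Indeed,
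the degree of a curve on the cone is congruent modulo $n$ to its multiplicity
at the vertex, and this would force $\rho\in\{1,n\}$. So $\Sigma$ is a smooth
scroll. In the notation of (\ref{eq:scroll}), Lemma~\ref{lem:acm} gives
$b=\rho-n$ and $b'=\rho'-n$, whence $\deg(C\cap C')=M'$. By
Theorem~\ref{th:extremal}, smooth curves cannot attain $M_n(d,d')$.

Finally, let $C,C'$ be smooth, with $d,d'\ge2n+1$ and $dd'\ge n(2n+1)^2$. By
(\ref{eq:growth}), we have $h(2)\ge2n+1$. If $h(2)=2n+1$, then
Lemmas~\ref{lem:rnc} and \ref{lem:lift} place $C$ and $C'$ on surfaces of degree
$n$ with the same general hyperplane section. These surfaces coincide, and
$\deg(C\cap C')=M'$. If $h(2)>2n+1$, then Theorem~\ref{th:refined}, with $s=2$
and $e=2n+1$, gives
\begin{equation*}
\deg(C\cap C')\le\frac{dd'}{n}-\frac{dd'}{n(2n+1)}+\frac{2n+1}{2}
\le\frac{dd'}{n}-n\le M',
\end{equation*}
which completes the proof.
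\end{proof}

\end{document}
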